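\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\grP}{\mathfrak P}
\newcommand{\grH}{\mathfrak H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Complete rational curves in $M_g$]{Complete rational curves\\ in the moduli space of smooth curves}
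\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the coarse moduli space $M_g$ of smooth complex curves contains
a complete rational curve for every $g\ge 3$. The main case is $g=3$, where
we also obtain a quasi-finite morphism to $M_3$ from the complement of a
finite set in the projective plane. For odd $g$, complete rational curves
exist in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $g\ge 2$. We denote by $M_g$
the coarse moduli space of smooth projective curves of genus $g$ over $k$. It
is a quasi-projective variety of dimension $3g-3$. For $g=2$ it is affine. For
$g\ge 3$ it contains complete curves, because the boundary of its Satake
compactification has codimension $2$. Curves obtained in this way, by cutting
with hyperplanes, have large genus, and one would like to know how small the
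genus of a complete curve in $M_g$ can be. In particular, does $M_g$ contain a
\emph{complete rational curve}, that is, the image of a non-constant morphism
$\PP^1\to M_g$?

It matters here that $M_g$ is the coarse space. A family of smooth curves over
$\PP^1$ is isotrivial, in any characteristic \cite{szpiro}. A morphism
$\PP^1\to M_g$, however, need not come from a family if it meets the locus of
curves with automorphisms, and Oort \cite{oort} showed that complete rational
curves do exist for suitable $g$. The first case of the question is $g=3$.
Explicit complete curves in $M_3$ were given by Zaal \cite{zaal95}. Recently
Grushevsky and Ritzenthaler \cite{gr} constructed, over $\C$, a complete curve
of genus $5$ in $M_3$, and one of geometric genus $19$ through a general
point. To our knowledge, $5$ is the smallest genus obtained so far for a
complete curve in $M_3$ over $\C$.

We answer the question for all $g$ (see Corollary \ref{genus3} and
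Propositions \ref{odd} and \ref{even}):

\begin{thm}\label{thmA}
Let $k=\C$. For every $g\ge 3$, the moduli space $M_g$ contains a complete
rational curve.
\end{thm}

For $g=3$ there are many such curves. By Theorem \ref{plane} we have:

\begin{thm}\label{thmB}
Let $E$ be a complex elliptic curve. There are a finite set
$\Sigma\subset\PP^2$ and a morphism $\PP^2\smallsetminus\Sigma\to M_3$ with
finite fibers whose image consists of covers of $E$. In particular, every line
disjoint from $\Sigma$ gives a complete rational curve in $M_3$.
\end{thm}

The set $\Sigma$ cannot be empty, since $M_3$ contains no complete surface, by
the theorem of Diaz \cite{diaz}. In positive characteristic we obtain the
following (Propositions \ref{even} and \ref{charp}).

\begin{thm}\label{thmC}
Let $k$ have characteristic $p>0$, and let $g\ge 3$. If $g$ is odd, or if $g$
is even and $p$ does not divide $g/2$, then $M_g$ contains a complete rational
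curve.
\end{thm}

Let us explain the construction for $g=3$. The space $M_3$ is the complement
of the locus of products in the moduli space $A_3$ of principally polarized
abelian threefolds. We glue a fixed elliptic curve $E$ to a varying abelian
surface $S$ with a polarization of type $(1,\ell)$. If this polarization is a
\emph{sum of two polarizations}, then $S$ contains no curve of degree $1$, and
the glued threefold can be a product only if $E$ is an isogeny factor of $S$.
It remains to find a complete family of such surfaces whose base is still
rational after one adds the level structure needed for the gluing. We give
two sources of such families. One is a Hilbert modular surface for
$\Q(\sqrt5)$, which was identified with the projective plane by Hirzebruch
\cite{hirzebruch}. The other consists of Shimura curves for the quaternion
algebras of discriminant $10$ and $14$. The second does not depend on
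Hirzebruch's theorem, and it can be reduced modulo $p$.

Gluing along torsion subgroups is a standard technique, see
\cite[Ch.~12]{bl}, and complete families of covers of a fixed elliptic curve
have been studied by Bujokas and Patel \cite{bp}. For even $g$ we use cyclic
covers with moving branch points, which go back to Kodaira \cite{kodaira}. For
$g=4$ the family is that of Gonz\'alez-D\'iez and Harvey \cite{gdh}; see also
\cite{zaal05} and \cite{stewart}. In this case one only has to observe that
the image in the coarse space is rational. We include the argument for
completeness and do not claim that it is new.

The paper is organized as follows. Section \ref{sec:glue} contains the gluing
construction and the criterion for indecomposability. In Section
\ref{sec:hilbert} we prove Theorem \ref{thmB}, and in Section \ref{sec:quat}
we treat the two Shimura curves. Section \ref{sec:higher} deals with $g\ge4$,
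and Section \ref{sec:charp} with positive characteristic.

\section{Gluing an elliptic curve to an abelian surface}\label{sec:glue}

\subsection{The Torelli map in genus three}

Let $A_3^{\rm ind}\subset A_3$ be the open subset of principally polarized
abelian threefolds which are not products of principally polarized abelian
varieties of smaller dimension. We use the following consequences of Torelli's
theorem and of the theorem of Oort and Ueno \cite{oort-ueno}.

\begin{fact}\label{torelli}
\begin{enumerate}
\item The Torelli morphism $M_3\to A_3^{\rm ind}$ is finite and bijective. Over
$\C$ it is therefore an isomorphism, the target being normal.
\item Every isomorphism between the principally polarized Jacobians of two
smooth curves is, up to sign, induced by an isomorphism of the curves.
\end{enumerate}
\end{fact}

\begin{prop}\label{indec}
Let $(A,\Theta)$ be a principally polarized abelian threefold over $k$, let
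$S\subset A$ be an abelian surface, and let $E=A/S$. Assume that
\begin{enumerate}
\item[(a)] $\Hom(E,S)=0$, and
\item[(b)] $\Theta|_S$ is numerically equivalent to $L_++L_-$, where $L_+$ and
$L_-$ are ample divisors on $S$.
\end{enumerate}
Then $(A,\Theta)$ is indecomposable.
\end{prop}

\begin{proof}
Otherwise $A=F\times F'$ as a principally polarized abelian variety, where $F$
is an elliptic curve and $\Theta\cdot F=1$. By (b), every curve on $S$ has
degree at least $2$. Hence $F\not\subset S$, so $F$ is isogenous to $E$. By
(a) the projection $S\to F$ is zero. Thus $S=F'$, and $(\Theta|_S)^2=2$. But
(b) gives $(\Theta|_S)^2=L_+^2+2L_+\cdot L_-+L_-^2>2$.
\end{proof}

\subsection{The gluing construction}\label{subsec:glue}

From here until the end of Section \ref{subsec:odd} we work over $\C$. Let
$\ell$ be a prime, and let $\Lambda$ be a lattice of rank $4$ with an
alternating form $\psi$ of type $(1,\ell)$. If $\Lambda^\vee$ denotes the dual
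lattice, then $\Lambda^\vee/\Lambda\cong(\Z/\ell)^2$ carries a non-degenerate
alternating form with values in $\Q/\Z$.

Let $E=\C/\Lambda_E$ be an elliptic curve with principal Riemann form
$\psi_E$. The dual of $\Lambda_E$ with respect to $\ell\psi_E$ is
$\ell^{-1}\Lambda_E$. We fix an isomorphism
\[
\theta\colon \ell^{-1}\Lambda_E/\Lambda_E\longrightarrow\Lambda^\vee/\Lambda
\]
which takes the form induced by $\ell\psi_E$ to the negative of the form
induced by $\psi$, and put
\[
H=\{(x,y)\in \ell^{-1}\Lambda_E\oplus\Lambda^\vee;\ \theta(x)=y \bmod \Lambda\}.
\]
The graph of $\theta$ is maximal isotropic, so $\ell\psi_E\oplus\psi$ is
integral and unimodular on $H$.

Let $J$ be a complex structure on $\Lambda\otimes\R$ for which $\psi$ is a
Riemann form. We obtain a polarized abelian surface and a principally
polarized abelian threefold,
\[
S_J=(\Lambda\otimes\R,J)/\Lambda,\qquad
A_J=\bigl(\C\oplus(\Lambda\otimes\R,J)\bigr)/H .
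\]
The projection $H\to\ell^{-1}\Lambda_E$ is surjective with kernel $\Lambda$.
Hence $S_J$ is an abelian subvariety of $A_J$, its induced polarization is
$\psi$, and $A_J/S_J=\C/\ell^{-1}\Lambda_E\cong E$.

\begin{lm}\label{equiv}
Let $\alpha$ be an automorphism of $(\Lambda,\psi)$ which acts on
$\Lambda^\vee/\Lambda$ by a sign $\eta=\pm1$. Then $(\eta,\alpha)$ induces an
isomorphism of principally polarized abelian varieties
$A_J\to A_{\alpha J\alpha^{-1}}$.
\end{lm}

\begin{proof}
The map $(\eta,\alpha)$ is complex linear for the two complex structures, and
it preserves $H$ and $\ell\psi_E\oplus\psi$.
\end{proof}

\section{The Hilbert modular surface of level $\sqrt5$}\label{sec:hilbert}

Let $\calO$ be the ring of integers of $\Q(\sqrt5)$, and let $\grH$ be the
upper half plane. The group $\SL_2(\calO)$ acts on $\grH^2$ through the two
real embeddings. Let $\Gamma(\sqrt5)$ be its principal congruence subgroup of
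level $(\sqrt5)$, and let $\tau(z_1,z_2)=(z_2,z_1)$.

\begin{fact}[Hirzebruch \cite{hirzebruch}]\label{hirz}
The quotient of $\Gamma(\sqrt5)\backslash\grH^2$ by the involution $\tau$ is
isomorphic to the complement of six points in $\PP^2$.
\end{fact}

The six points are the images of the cusps. We take
\[
\Lambda=\calO^2,\qquad \psi(x,y)=\Tr(x_1y_2-x_2y_1).
\]
The different of $\calO$ is $(\sqrt5)$, so
$\Lambda^\vee=\frac1{\sqrt5}\Lambda$ and $\psi$ has type $(1,5)$. The real
embeddings identify $\Lambda\otimes\R$ with $\R^2\oplus\R^2$, and $\psi$ with
the sum of the two determinant forms. A point $z=(z_1,z_2)\in\grH^2$ defines a
complex structure on each summand, and hence a complex structure $J_z$ for
which $\psi$ is a Riemann form. We write $S_z$ and $A_z$ for the resulting
abelian varieties.

\begin{thm}\label{plane}
For every elliptic curve $E$, the map $z\mapsto A_z$ induces a morphism with
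finite fibers from the complement of six points in $\PP^2$ to $A_3$. All but
finitely many points are mapped to $A_3^{\rm ind}\cong M_3$.
\end{thm}

\begin{proof}
The group $\Gamma(\sqrt5)$ preserves $\psi$ and acts trivially on
$\Lambda^\vee/\Lambda$. Galois conjugation on $\calO^2$ preserves $\psi$ and
exchanges the two summands $\R^2$, so it takes $J_z$ to $J_{\tau z}$. It is
trivial on $\calO/\sqrt5$ and changes the sign of $\sqrt5$, so it acts on
$\Lambda^\vee/\Lambda$ by $-1$. By Lemma \ref{equiv} and Fact \ref{hirz} we
obtain a holomorphic map from the complement of six points in $\PP^2$ to the
quasi-projective variety $A_3$. It is algebraic, because every meromorphic
function on the complement of a finite set in $\PP^2$ is rational. The map
from $\grH^2$ to the Siegel space is injective and ${\rm Sp}_6(\Z)$ is
countable. So the fibers are countable, hence finite.

The numbers $c_\pm=(5\pm\sqrt5)/10$ lie in $\frac1{\sqrt5}\calO$, are totally
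positive, and have sum $1$. Therefore the forms
\[
\psi_\pm(x,y)=\Tr\bigl(c_\pm(x_1y_2-x_2y_1)\bigr)
\]
are integral Riemann forms on every $S_z$, and $\psi=\psi_++\psi_-$. By
Proposition \ref{indec}, $A_z$ is indecomposable unless $\Hom(E,S_z)\neq0$.

A non-zero homomorphism $E\to S_z$ is given by a non-zero map
$\Lambda_E\to\calO^2$. Its composition with either real embedding gives a
non-zero complex linear map $\Lambda_E\otimes\R\to(\R^2,z_i)$, which must be an
isomorphism. So the map $\Lambda_E\to\calO^2$ determines $z_1$ and $z_2$, and
only countably many $z$ occur. The inverse image of
$A_3\smallsetminus A_3^{\rm ind}$ is thus countable and Zariski closed. Hence
it is finite.
\end{proof}

This proves Theorem \ref{thmB}: a curve with Jacobian $A_z$ maps onto
$A_z/S_z\cong E$.

\section{Two quaternionic Shimura curves}\label{sec:quat}

\subsection{The order}

For the arithmetic of quaternion algebras we refer to \cite{voight}. Let
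$\ell\in\{5,7\}$, and let $B$ be the quaternion algebra over $\Q$ with
generators $u$, $v$ and relations
\[
u^2=-2,\qquad v^2=\ell,\qquad uv=-vu.
\]
It is indefinite, and $-2$ is not a square modulo $\ell$. So $B$ is a division
algebra, ramified exactly at $2$ and $\ell$. We write $x\mapsto\bar x$ for its
canonical involution. Put $\epsilon=1$ if $\ell=5$, and $\epsilon=1+u$ if
$\ell=7$. In both cases $\nrd(\epsilon)=\ell-4$. The element
$\xi=(\epsilon+v)/2$ satisfies
\[
\xi^2=\xi+1,\qquad u\xi=\epsilon u-\xi u,
\]
so $O=\Z[u]\oplus\xi\Z[u]$ is an order. It contains $\Z[u]\oplus v\Z[u]$, which
has reduced discriminant $8\ell$, with index $4$. Hence $O$ has reduced
discriminant $2\ell$ and is maximal.

The two-sided primes of $O$ above $2$ and $\ell$ are $uO=Ou$ and
$\grP=vO=Ov$, and $O/\grP\cong\F_{\ell^2}$. The dual of $O$ with respect to
the reduced trace is $\grP^{-1}u^{-1}$.

\subsection{The polarization}

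For $\mu\in B$ of trace zero, consider the alternating form
\[
\psi_\mu(x,y)=\trd(x\mu\bar y).
\]
We take $\Lambda=O$ and $\psi=\psi_{u^{-1}}$. Then $\Lambda^\vee=\grP^{-1}$, so
$\psi$ has type $(1,\ell)$.

On the elements of trace zero in $B\otimes\R$, the reduced norm has signature
$(1,2)$. The elements of positive norm form two half cones, and no two of
these elements are orthogonal. Let $J\in B\otimes\R$ satisfy $J^2=-1$. Left
multiplication by $J$ is a complex structure which preserves each $\psi_\mu$.
If $\nrd(\mu)>0$ and $x$ is invertible, then
$x\mu\bar x=\nrd(x)\,x\mu x^{-1}$ lies in the same half cone as $\mu$. It
follows that the non-degenerate quadratic form
$\psi_\mu(Jx,x)=\trd(J\,x\mu\bar x)$ is definite, with a sign which depends
only on the half cones containing $J$ and $\mu$.

Thus the $J$ for which $\psi$ is a Riemann form make up one of the two
components of $\{J^2=-1\}$. We identify this component with $\grH$. Elements
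of $B$ of positive norm act on it by conjugation. The surfaces $S_J$,
$J\in\grH$, form a holomorphic family, and $O$ acts on each of them by right
multiplication.

\begin{lm}\label{sum}
For every $J\in\grH$, the polarization $\psi$ of $S_J$ is a sum of two
polarizations.
\end{lm}

\begin{proof}
Let $c_\pm=(1\pm v^{-1}\epsilon)/2$. Then $c_+=v^{-1}\xi$ and $c_-=1-c_+$ lie in
$\grP^{-1}$. The elements $\mu_\pm=c_\pm u^{-1}$ have trace zero, so
$\psi_{\mu_+}$ and $\psi_{\mu_-}$ are integral alternating forms on $O$ with
sum $\psi$. For real $s$ with $|s|\le1$ we have
\[
\nrd(1+sv^{-1}\epsilon)=1-s^2(\ell-4)/\ell>0.
\]
Hence $\mu_+$ and $\mu_-$ lie in the same half cone as $u^{-1}$, and both forms
are Riemann forms.
\end{proof}

\begin{lm}\label{nohom}
Let $S$ be an abelian surface over an algebraically closed field, with an
action of $O$. Let $E$ be an elliptic curve such that $K=\End(E)\otimes\Q$ is
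either $\Q$ or an imaginary quadratic field in which $2$ splits. Then
$\Hom(E,S)=0$.
\end{lm}

\begin{proof}
The space $\Hom(E,S)\otimes\Q$ has dimension at most $2$ over $K$. It is a
module over $B\otimes K$, which is a division algebra of dimension $4$ over
$K$.
\end{proof}

\subsection{The base curve}

Let $O^1$ be the group of elements of reduced norm $1$ in $O$, and let
$\widetilde\Gamma\subset B^\times$ be the group generated by $O^1$ and $u$. Its
image $\Gamma$ in $B^\times/\Q^\times$ is a cocompact Fuchsian group, which
contains $O^1/\{\pm1\}$ with index $2$. For $\gamma\in\widetilde\Gamma$ with
$\nrd(\gamma)=2^m$, put
\[
\rho(\gamma)x=\gamma xu^{-m}.
\]
This is an action of $\widetilde\Gamma$ on $(O,\psi)$ in which the rational
scalars act by $\pm1$, and $\rho(\gamma)$ takes the complex structure $J$ to
$\gamma J\gamma^{-1}$. For $y\in O$ we have
$\rho(\gamma)(yv^{-1})=\gamma y(-u)^{-m}v^{-1}$. So $\rho(\gamma)$ acts on
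$\Lambda^\vee/\Lambda=Ov^{-1}/O\cong O/\grP$ as multiplication by the class of
$\gamma(-u)^{-m}$. We obtain a homomorphism
\[
\chi\colon\Gamma\longrightarrow\F_{\ell^2}^\times/\{\pm1\},\qquad
\gamma\longmapsto \gamma u^{-m}\bmod\grP .
\]
Let $Y=\ker(\chi)\backslash\grH$. By Lemma \ref{equiv}, the isomorphism class
of $A_J$ depends only on the image of $J$ in $Y$.

\begin{prop}\label{genus0}
The compact Riemann surface $Y$ has genus $0$.
\end{prop}

\begin{proof}
We use two classical formulas for a maximal order of discriminant $D$; see
\cite[Chs.~30 and 39]{voight}. The orbifold $(O^1/\{\pm1\})\backslash\grH$ has
Euler characteristic $-\frac16\prod_{q\mid D}(q-1)$. Its numbers of elliptic
points of order $2$ and $3$ are
\[
\prod_{q\mid D}\Bigl(1-\Bigl(\frac{-4}{q}\Bigr)\Bigr)\quad\text{and}\quad
\prod_{q\mid D}\Bigl(1-\Bigl(\frac{-3}{q}\Bigr)\Bigr).
\]
So for $\ell=5$ there are four elliptic points, all of order $3$, and for
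$\ell=7$ there are two, both of order $2$. Let $Z_0$ be the set of their images
in $\Gamma\backslash\grH$. For $\ell=5$, the involution induced by $u$ fixes
none of the four points, because the ring of integers of $\Q(\sqrt{-3})$ has no
element of norm $2$. Hence $1\le\#Z_0\le2$ in both cases.

An elliptic element of $\Gamma$ is represented by some $\gamma\in O$ with
$\nrd(\gamma)\in\{1,2\}$ and $\trd(\gamma)^2<4\nrd(\gamma)$. The case
$\nrd(\gamma)=2$, $\trd(\gamma)=\pm1$ does not occur, since $2$ splits in
$\Q(\sqrt{-7})$. If $\nrd(\gamma)=1$, or if $\nrd(\gamma)=2$ and
$\trd(\gamma)=\pm2$, then $\Z[\gamma]$ contains a root of unity other than
$\pm1$, so the fixed point of $\gamma$ lies over $Z_0$. In the remaining case
$\gamma^2=-2$. Then $\gamma\equiv\pm u$ in the field $O/\grP$, so
$\chi(\gamma)=1$. It follows that $Y\to\Gamma\backslash\grH$ is unramified
outside $Z_0$.

Let $h$ be the genus of $\Gamma\backslash\grH$, and let $e_1,\dots,e_r$ be the
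orders of its elliptic points. Then
\[
2h-2+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)=\frac{\ell-1}{12}\le\frac12 .
\]
The fixed point of $u$ does not lie over $Z_0$, since $\Q(\sqrt{-2})$ contains
no root of unity other than $\pm1$. Hence $r\ge2$, which forces $h=0$. So $Y$
is a connected cover of $\PP^1$ with at most two branch points, and has genus
$0$.
\end{proof}

\begin{cor}\label{genus3}
Let $E$ be a complex elliptic curve as in Lemma \ref{nohom}. Then every $A_J$ is
the Jacobian of a smooth curve $X_J$, and $J\mapsto X_J$ defines a non-constant
morphism $\PP^1\cong Y\to M_3$.
\end{cor}

\begin{proof}
The holomorphic map $Y\to A_3$ is algebraic since $Y$ is compact. It is
non-constant since the map from $\grH$ to the Siegel space is injective. By
Lemmas \ref{sum} and \ref{nohom} and Proposition \ref{indec}, its image lies in
$A_3^{\rm ind}\cong M_3$.
\end{proof}

\section{Higher genus}\label{sec:higher}

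The following lemma holds over any algebraically closed field $k$.

\begin{lm}\label{descent}
Let $T$ be a complete irreducible curve, let $\varphi\colon T\to\PP^1$ be finite,
and let $m\colon T\to M_g$ be a non-constant morphism which is constant on the
fibers of $\varphi$. Then $m(T)$ is a complete rational curve.
\end{lm}

\begin{proof}
The image $W$ of $(\varphi,m)$ maps bijectively to $\PP^1$. So $k(W)$ is a purely
inseparable extension of $k(x)$, hence is $k(x)$ or of the form
$k(x^{1/p^e})$. Thus $W$ is rational, and so is $m(T)$ by L\"uroth's theorem.
\end{proof}

\subsection{Odd genus}\label{subsec:odd}

We keep the notation of Corollary \ref{genus3}. Fix an isogeny $E'\to E$ of
degree $N\ge1$. An Abel--Jacobi map gives a morphism
$X_J\to A_J\to A_J/S_J\cong E$, which is surjective on $H_1$. Therefore
\[
X'_J=X_J\times_EE'
\]
is a connected \'etale cover of $X_J$ of degree $N$, and has genus $2N+1$.

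\begin{prop}\label{odd}
The curves $X'_J$ are the points of a complete rational curve in $M_{2N+1}$.
\end{prop}

\begin{proof}
The cover $X'_J\to X_J$ corresponds to a subgroup $H'$ of $H=H_1(X_J,\Z)$,
namely the inverse image of a fixed sublattice of $\ell^{-1}\Lambda_E$. This
subgroup is stable under $-1$ and under the maps $(\eta,\alpha)$ of Lemma
\ref{equiv}. By Fact \ref{torelli}\,(2), the isomorphism class of $X'_J$ depends
only on the image of $J$ in $Y$.

Over the quotient of $\grH$ by a sufficiently small congruence subgroup of
$O^1$, the $A_J$ form a principally polarized abelian scheme with a level $3$
structure and a homomorphism to $E$. With level $3$ structures, the Torelli
morphism is a finite surjection of fine moduli spaces onto the indecomposable
locus. Hence there is a complete irreducible curve $T$, finite over $Y$, over
which this abelian scheme is the Jacobian of a family of smooth curves. After a
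further finite base change the family has a section, and so maps to $E$.
Pulling back $E'\to E$, we obtain a family with fibers $X'_J$, and a morphism
$m\colon T\to M_{2N+1}$ which is constant on the fibers of $T\to Y$.

A curve of genus at least $2$ has only finitely many Galois quotients. As $X_J$
varies, $m$ is non-constant, and Lemma \ref{descent} applies.
\end{proof}

\subsection{Even genus}

Here $k$ is any algebraically closed field.

\begin{prop}\label{even}
Let $n\ge2$ be invertible in $k$. Then $M_{2n}$ contains a complete rational
curve.
\end{prop}

\begin{proof}
Let $Z$ be a curve of genus $2$ with an involution $\sigma$ such that
$Z/\sigma$ has genus $1$. In characteristic different from $2$ one can take
$y^2=f(x^2)$ for a general cubic $f$. In characteristic $2$ one can take the
curve given by $y^2+y=x$ and $z^2+z=cx+1/x$, with $c\ne0,1$. Let $\iota$ be the
hyperelliptic involution of $Z$.

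The images $E_\pm$ of $1\pm\sigma^*$ on $\Pic^0(Z)$ are elliptic curves with
finite intersection. Choose $a\in E_+$ with $na\notin E_-$, and let $F=a+E_-$.
Then $\sigma^*$ acts on $F$ by $a+x\mapsto a-x$, so $F/\sigma^*\cong\PP^1$.

Let $L\in F$. Since $nL\ne0$, the class $K_Z+nL$ contains exactly one effective
divisor. Writing it as $P+\iota Q$, we have
\[
nL\sim P-Q,\qquad P\ne Q,
\]
and the pair $(P,Q)$ is unique up to replacing it by $(\iota Q,\iota P)$. Choose
a divisor $D$ in the class $L$ and a function $f$ with divisor $P-Q-nD$. Let
$X_L$ be the cover of $Z$ given by $w^n=f$. It is totally ramified over $P$ and
$Q$ and unramified elsewhere, so it has genus $2n$. It does not depend on $D$
or $f$. Its isomorphism class does not depend on the pair either: the function
$1/\iota^*f$ has divisor $\iota Q-\iota P-n(-\iota^*D)$, and $-\iota^*D$ lies in
the class $L$. Moreover $X_{\sigma^*L}\cong X_L$.

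Let $T$ be the normalization of a one-dimensional component of
\[
\{(L,P,Q)\in F\times Z\times Z;\ nL\sim P-Q\}.
\]
It is finite over $F$. On $Z\times T$ we have disjoint sections $P$ and $Q$, and
a line bundle $\mathcal L$ with $\mathcal L^n\cong\calO(P-Q)$ locally on $T$. The
associated normalized cyclic covers are smooth over $T$, since $n$ is invertible
and the sections are disjoint. So $L\mapsto X_L$ gives a morphism
$m\colon T\to M_{2n}$, which is constant on the fibers of $T\to F/\sigma^*$.

A fixed curve $X$ is a cyclic cover of $Z$ in only finitely many ways, because
$\Aut(X)$ and $\Aut(Z)$ are finite. As the branch points move, $m$ is
non-constant. We conclude by Lemma \ref{descent}.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Positive characteristic}\label{sec:charp}

\begin{prop}\label{charp}
Let $k$ have characteristic $p>0$, and let $g=2N+1\ge3$. Then $M_g$ contains a
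complete rational curve.
\end{prop}

\begin{proof}
Choose $\ell\in\{5,7\}$ different from $p$, and an imaginary quadratic field $K$
in which $2$ and $p$ split. Let $E$ be an elliptic curve over $\overline\Q$ with
complex multiplication by $K$, and fix a place of $\overline\Q$ above $p$. By
Deuring's theorem, $E$ has ordinary reduction $E_0$ at this place, and
$\End(E_0)\otimes\Q=K$. As $E_0$ is ordinary, it has a connected \'etale cover of
degree $N$. We lift it to an isogeny $E'\to E$.

Proposition \ref{odd} gives a non-constant morphism $\PP^1_\C\to M_{g,\C}$ whose
values are the curves $X'_J$. This morphism and $E'\to E$ are defined over a
finitely generated subfield $k_0\subset\C$. Extend the chosen place from
$k_0\cap\overline\Q$ to a discrete valuation of $k_0$, and let $V$ be the
completed valuation ring. We identify an algebraic closure of the fraction field
of $V$ with $\C$, over $k_0$.

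We claim that every $X'_J$ has good reduction over a finite extension of $V$. The
surface $S_J$ has potentially good reduction, because the division algebra $B$
cannot act on the rational character group of a non-trivial torus of dimension at
most $2$. So $A_J$ has potentially good reduction as well. Let $S_0$ and $A_0$ be
the geometric special fibers. The isogeny $E\times S_J\to A_J$ has degree
$\ell^2$, prime to $p$, so its kernel specializes injectively. Hence $S_0$ is an
abelian subvariety of $A_0$, with quotient isogenous to $E_0$. The action of $O$
and the two polarizations of Lemma \ref{sum} specialize to $S_0$. By Lemma
\ref{nohom} and Proposition \ref{indec}, $A_0$ is indecomposable.

The stable reduction of $X_J$ has Jacobian $A_0$, so it is of compact type and
irreducible, hence smooth. The morphism $X_J\to E$ extends to the smooth models,
and $E'\to E$ extends to a finite \'etale morphism. The fiber product is a smooth
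model of $X'_J$. This proves the claim.

Let $\overline M_{g,\Z}$ be the projective coarse moduli scheme of stable curves
over $\Z$. After finitely many blow-ups of closed points, the rational map from
$\PP^1_V$ to $\overline M_{g,\Z}$ becomes a morphism on a regular model
$\mathcal P$. Every closed point of the special fiber of $\mathcal P$ is a
specialization of a closed point of the generic fiber. By the claim, the special
fiber is mapped into $M_{g,\Z}$. Its reduced geometric components are projective
lines. One of them is not contracted, since the pull-back of an ample line bundle
has the same degree on both fibers.

We have obtained a non-constant morphism from $\PP^1$ to $M_{g,\Z}\otimes\F_p$
over some extension field of $\F_p$. By spreading out and specializing we get one
over $\overline\F_p$, and hence over $k$. Finally, the coarse moduli space over
$k$ maps to $M_{g,\Z}\otimes k$ by a finite universal homeomorphism, and a purely
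inseparable cover of a rational curve over $k$ is rational.
\end{proof}

Together with Proposition \ref{even}, this proves Theorem \ref{thmC}. Our
arguments do not treat all even $g$ for which $p$ divides $g/2$. Also, all the
curves parametrized above have non-simple Jacobians. So our results do not decide
whether a complete rational curve passes through a general point of $M_3$, and
they do not improve the bound of \cite{gr} for curves through a general point.

\end{document}
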